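\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wl}{\mathfrak{w}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[General tensor products on Abelian and K3 surfaces]{The cohomology of general tensor products \\ of stable sheaves on Abelian and K3 surfaces}
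\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an Abelian surface of Picard number one, we compute the cohomology of the tensor product of two general stable sheaves, for all pairs of Mukai vectors of positive rank. At most one group is nonzero, apart from explicit exceptions caused by semihomogeneous sheaves. We also prove the expected vanishing for large classes of Mukai vectors on arbitrary Abelian surfaces and on K3 surfaces of Picard number one. This extends results of Coskun, Nuer and Yoshioka on a single sheaf. It is the analogue of a theorem of Coskun, Huizenga and Kopper for the plane, but needs no divisibility hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface with polarization $H$, and let $V$ and $W$ be general members of two moduli spaces of stable sheaves on $X$. We call $V\otimes W$ \emph{nonspecial} if at most one of its cohomology groups is nonzero. When $V$ is the ideal of a set of general points, nonspeciality says that these points impose independent conditions on the sections of $W$. When $\chi(V\otimes W)=0$, it says that the theta locus in the product of the moduli spaces is a divisor, which is the first requirement for strange duality. Computing $H^i(V\otimes W)$ is the \emph{generic higher rank interpolation problem} of Coskun, Huizenga and Kopper \cite{CHK}. They solve it on $\mathbb{P}^2$ when one of the two Chern characters is sufficiently divisible.

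When $K_X$ is trivial, the known results concern special pairs. The case $W=\oO_X$ is settled by Coskun, Nuer and Yoshioka for K3 surfaces of Picard number one \cite{CNY1} and for Abelian surfaces \cite{CNY2}. Semihomogeneous $W$ can be treated by wall-crossing \cite{YY2,LR}. For certain pairs with $\chi(V\otimes W)=0$, theta divisors are constructed by specializing to elliptic surfaces \cite{MO,BMOY}. Here both sheaves are allowed to be arbitrary. We solve the problem completely on Abelian surfaces of Picard number one, and in part on other Abelian and K3 surfaces.

From now on $X$ is an Abelian or K3 surface. The Mukai vector $v(E)=\ch(E)\sqrt{\mathrm{td}_X}$ lies in the even lattice $\Lambda=\Z\oplus\NS(X)\oplus\Z$, with pairing
\[\<(r,c,s),(r',c',s')\>=cc'-rs'-r's .\]
We write $(r,c,s)^\vee=(r,-c,s)$ and $\chi(v\otimes w)=-\<v^\vee,w\>$. Throughout, $V$ and $W$ are Gieseker stable sheaves of positive rank with Mukai vectors $v$ and $w$. The pair is taken general in a product of irreducible components of the two moduli spaces, and we put $h^i=h^i(V\otimes W)$.

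Suppose first that $X$ is Abelian and $\NS(X)=\Z H$. The slope of $(r,cH,s)$ is $\mu=c/r$, and the slope of a point is $\infty$. The exceptions are governed by the following notion, which goes back to Mukai and to Yanagida and Yoshioka \cite{YY1}.

\begin{defn}
Let $v^2=2n>0$. A \emph{presentation} of $v$ is an expression
\[v=\ve(\ell_2u_2-\ell_1u_1),\qquad \ve=\pm1,\quad \{\ell_1,\ell_2\}=\{1,n\},\quad \<u_1,u_2\>=-1,\]
where $u_1,u_2$ are the Mukai vectors of simple semihomogeneous sheaves of slopes $\mu_1<\mu_2\le\infty$. Among the presentations of a given sign, if there are any, one has the largest interval $(\mu_1,\mu_2)$; see Section \ref{sec:pres}. We call it \emph{outer}.
\end{defn}

Thus $v$ has at most two outer presentations. It has one with $\mu_2=\infty$ exactly when it is a twist of $(1,0,-n)$ or $(n,0,-1)$ by a line bundle.

\begin{thm}\label{thm:main}
Let $X$ be an Abelian surface with $\NS(X)=\Z H$.
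\begin{enumerate}
\item[(a)] If $v$ and $w$ both have a presentation with $\mu_2=\infty$, and $\mu(v)+\mu(w)<0$, then
\[h^0=0,\qquad h^2=\tfrac12\rk(v)\rk(w)\,(\mu(v)+\mu(w))^2H^2,\qquad h^1=h^2-\chi(v\otimes w).\]
\item[(b)] Suppose we are not in case (a). Suppose that, possibly after exchanging $v$ and $w$, some outer presentation of $v$ satisfies
\[\mu_1<-\mu(w)<\mu_2,\qquad \chi_1:=\chi(u_1\otimes w)>0,\qquad \chi_2:=\chi(u_2\otimes w)>0.\]
Then $(h^0,h^1,h^2)$ is $(\ell_2\chi_2,\ell_1\chi_1,0)$ if $\ve=1$, and $(0,\ell_2\chi_2,\ell_1\chi_1)$ if $\ve=-1$.
\item[(c)] In all other cases $V\otimes W$ is nonspecial.
\end{enumerate}
\end{thm}

In case (c) the nonzero group is $H^1$ if $\chi(v\otimes w)<0$. If $\chi(v\otimes w)>0$, it is $H^0$ or $H^2$ according to the sign of $\mu(v)+\mu(w)$.

For an example of (b), let $H$ be a principal polarization. The ideal of two points has the outer presentation $(1,0,-2)=2(1,-H,1)-(1,-2H,4)$. Taking $w=(7,10H,14)$ gives $h^0=h^1=2$, so this orthogonal pair has no theta divisor.

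On any $X$, we say that $v$ is of \emph{Hilbert type} if $v^2>0$ and $\<u,v\>=1$ for some isotropic $u\in\Lambda$. A vector which is not primitive is never of Hilbert type.

\begin{thm}\label{thm:ab}
Let $X$ be any Abelian surface. If neither $v$ nor $w$ is of Hilbert type, then $V\otimes W$ is nonspecial.
\end{thm}

\begin{thm}\label{thm:K3}
Let $X$ be a K3 surface of Picard number one. If neither $v$ nor $w$ is of Hilbert type, $v^2>0$, and
\[v^2w^2-\chi(V\otimes W)^2>2\,c_1(V\otimes W)^2,\]
then $V\otimes W$ is nonspecial.
\end{thm}

When $\chi(V\otimes W)=0$, the inequality reads $\rk(v)^2/v^2+\rk(w)^2/w^2<1/2$. We do not have a complete answer on K3 surfaces, nor for vectors of Hilbert type on Abelian surfaces of higher Picard number.

All three theorems rest on a statement about Bridgeland stability. Let $\sigma_{\beta,\omega}$ be the stability condition of \cite{Br}, and $P_{\beta,\omega}\subset\Lambda_\R$ the plane spanned by the real and imaginary parts of $e^{\beta+i\omega}$. A \emph{complete family} is a perfect complex on $X\times T$, with $T$ smooth and irreducible, whose members are simple, have no negative self-extensions, and have surjective Kodaira--Spencer map.

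\begin{thm}\label{thm:plane}
Let $X$ be an Abelian or K3 surface. Let $\cE,\cF$ be complete families whose Mukai vectors form a basis of $P_{\beta,\omega}$, and whose very general members are $\sigma_{\beta,\omega}$-semistable. Then for a general pair $(E,F)$ of members, $\Ext^i(E,F)$ is nonzero for at most one $i$.
\end{thm}

\begin{rem}
To prove this we replace a morphism $E\to F$ by its cone, as in the Brill--Noether arguments of Lazarsfeld \cite{La} and Yoshioka \cite{Y}. There a minimality condition on $c_1$ keeps the cone simple or stable. We allow it to be unstable, and show that its stable factors have too few moduli to account for Mukai's symplectic form \cite{Mu2} on the pairs $(E,F)$. Bounding moduli by the rank of a two-form is Mumford's idea \cite{Mum}. Stable factors are used in a related way in \cite{SYZ} to study Chern classes in the Chow group.
\end{rem}

\section{Symplectic rank arguments}

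The purpose of this section is to prove Theorem \ref{thm:plane}.

\subsection{Stability conditions}

Let $\beta,\omega\in\NS(X)_\R$ with $\omega$ ample, and with $\omega^2>2$ if $X$ is a K3 surface. The central charge of $\sigma_{\beta,\omega}$ is $Z=\<e^{\beta+i\omega},-\>$. The plane $P=P_{\beta,\omega}$ is positive definite and $P^\perp$ is negative definite. The map $Z$ is the orthogonal projection to $P$, followed by a similarity $P\cong\C$ of ratio $\sqrt{\omega^2}$. The heart is the tilt of $\mathrm{Coh}(X)$ at the slope $\beta\cdot\omega$. We write $\phi$ for the phase, and use the following standard facts \cite{Br,BM,YY2}.
\begin{enumerate}
\item[(B1)] For a fixed object, stability is open and semistability is closed in $(\beta,\omega)$. Every object has a finite filtration with stable factors. A stable object $G$ has $\dim\Ext^1(G,G)=v(G)^2+2$, and $v(G)^2\ge0$ if $X$ is Abelian.
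\item[(B2)] An object is $\sigma_{\beta,\omega}$-semistable if and only if its derived dual is $\sigma_{-\beta,\omega}$-semistable.
\item[(B3)] Let $\mu=c_1(V)H/(\rk(V)H^2)$. Then $V[1]$ is $\sigma_{\mu H,tH}$-semistable of phase $1$, and $V$ is $\sigma_{bH,tH}$-semistable for rational $b<\mu$ and $t\gg0$.
\end{enumerate}

\subsection{The Mukai form}

Let $\cG$ be a perfect complex on $X\times T$, with $T$ smooth and affine. It defines a two-form on $T$,
\[\Omega_\cG(\xi,\eta)=\mathrm{tr}\big(\kappa(\xi)\circ\kappa(\eta)\big)\in H^2(\oO_X)\cong\C,\]
where $\kappa$ is the Kodaira--Spencer map. Up to a universal constant, this is the component of $\ch_2(\cG)$ in $H^2(\oO_X)\otimes H^0(\Omega^2_T)$; see \cite[\S10.3]{HL} and \cite{KM}. It is therefore additive on exact triangles and compatible with pullback. By Serre duality, for a complete family with Mukai vector $v$ it has rank $v^2+2$.

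Fix a countable algebraically closed field $k\subset\C$ over which $X$ and the given families are defined. A point of $T$, or the corresponding member of a family, is \emph{generic} if it lies on no proper closed $k$-subvariety. By semicontinuity, it is enough to prove our theorems for a generic pair. Stable sheaves and their derived duals fit into complete families.

\begin{lem}\label{lem:rank}
Let $t\in T$ be generic, and let $G_1,\dots,G_N$ be stable objects with $[\cG_t]=\sum[G_i]$ in the Grothendieck group of $X$. Then $\Omega_\cG$ has rank at most $\sum(v(G_i)^2+2)$ at $t$.
\end{lem}

\begin{proof}
The relation involves finitely many complexes and exact triangles. So it is defined over a subfield $K\subset\C$ which is finitely generated over $k(T)$. Choose a smooth affine $k$-variety $T'$ with function field $K$, such that $T'\to T$ is smooth and the relation extends to $[\cG_{T'}]=\sum[\cG_i]$ on $X\times T'$. The inclusion $K\subset\C$ is a point $t'$ over $t$, at which the fibre of $\cG_i$ is $G_i$. The pullback of $\Omega_\cG$ has the same rank as $\Omega_\cG$, and equals $\sum\Omega_{\cG_i}$. At $t'$ the $i$-th summand factors through $\Ext^1(G_i,G_i)$.
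\end{proof}

\subsection{An inequality in the Mukai lattice}

\begin{lem}\label{lem:ineq}
Let $a,b\in\Lambda$ be a basis of a positive definite plane $P$, with $\<a,b\>\le0$. Let $c_1,\dots,c_N\in\Lambda$ satisfy $\sum c_i=a+b$ and $c_i^2\ge-2$. Assume that the projections $z_i=s_ia+t_ib$ of the $c_i$ to $P$ are nonzero, with $s_i,t_i\ge0$. If $s_it_i>0$ for some $i$, then
\[\sum(c_i^2+2)<a^2+b^2+4.\]
\end{lem}

\begin{proof}
If $\<c_i,c_j\>\ge1$ for some $i\ne j$, replace these two vectors by their sum. This preserves the hypotheses and does not decrease the left side. So we may assume
\begin{equation}\label{eq:neg}
\<c_i,c_j\>\le0\qquad(i\ne j).
\end{equation}
Write $c_i=z_i+p_i$ with $p_i\in P^\perp$. Using Euclidean products on $P$ and $P^\perp$, we have $\<c_i,c_j\>=z_i\cdot z_j-p_i\cdot p_j$. Also $\sum p_i=0$ and $\sum s_i=\sum t_i=1$. Put
\[I=\{i: c_i^2=0\},\qquad J=\{j: c_j^2\ge2\},\qquad \sum_{i\in I}c_i=z+p,\]
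with $z\in P$ and $p\in P^\perp$. We claim that, possibly after exchanging $a$ and $b$,
\begin{equation}\label{eq:claim}
|I|\le z\cdot b\qquad\text{and}\qquad \sum_{j\in J}|p_j|^2\ge|z|^2.
\end{equation}

This is clear if $I$ is empty, so assume it is not. Let $c=a+b$. By \eqref{eq:neg}, $z_i\cdot c\le c_i^2$ for every $i$. Taking $i\in I$ shows that $a\cdot c\le0$ or $b\cdot c\le0$, and we may assume the latter. Choose orthonormal coordinates on $P$ in which $b=(|b|,0)$ and $a$ has positive second coordinate. Write $z_i=(\xi_i,\eta_i)$ and $c=(\xi,\eta)$. Then $\xi\le0<\eta$ and $0\le\eta_i\le\eta$. Moreover $\xi_i\le0$ implies $\eta_i>0$.

For $i\in I$ we have $\xi_i\xi+\eta_i\eta\le0$, which forces $\xi_i>0$. So the integer $\<c_i,b\>$ is at least $1$, and the first inequality in \eqref{eq:claim} follows.

If $\xi_j<0$, then
\[0\ge z_j\cdot c-c_j^2=\xi_j\xi+\eta_j(\eta-\eta_j)-\xi_j^2+|p_j|^2\ge|p_j|^2-\xi_j^2.\]
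Thus whenever $\xi_i,\xi_j<0$, including when $i=j$, we get $\<c_i,c_j\>\ge\eta_i\eta_j>0$. Hence at most one index has $\xi_j<0$, and such an index lies in $J$.

By \eqref{eq:neg}, $(z+p)^2\le0$, so $|p|\ge|z|>0$. For $j\notin I$ with $\xi_j\ge0$, \eqref{eq:neg} also gives $p_j\cdot p\ge z_j\cdot z\ge0$. But $\sum_{j\notin I}p_j\cdot p=-|p|^2$. So an index with $\xi_j<0$ exists, and it satisfies $|p_j|\ge|p|\ge|z|$. This proves \eqref{eq:claim}.

Write $z=sa+tb$. Since $\<a,b\>\le0$, we have $|b-z|^2\ge(1-t)^2b^2$. Vectors of square $-2$ contribute nothing to the sum, so \eqref{eq:claim} gives
\[\sum(c_i^2+2)\le 2z\cdot b-|z|^2+\sum_{j\in J}(|z_j|^2+2)\le b^2-(1-t)^2b^2+\sum_{j\in J}(|z_j|^2+2).\]
For $j\in J$ put $y_j=(s_j|a|,t_j|b|)\in\R^2_{\ge0}$, and let $y=\sum_{j\in J} y_j$. Then
\[|y_j|^2\ge|z_j|^2\ge2,\qquad |y|^2\le a^2+(1-t)^2b^2.\]
With $e_j=y_j\cdot(y-y_j)\ge0$, we have $\sum|y_j|^2=|y|^2-\sum e_j$. Therefore
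\[\sum(c_i^2+2)\le a^2+b^2+2|J|-\sum_{j\in J}e_j.\]
Now $e_j\ge|y_j|^2\ge2$, unless some coordinate of $y_j$ exceeds half that of $y$. This can happen for at most two indices. So $\sum e_j\ge2|J|-4$, and $\sum(c_i^2+2)\le a^2+b^2+4$.

If equality holds, two of the $e_j$ vanish. Then $J$ consists of these two indices, and the two $y_j$ lie on the coordinate axes. Equality also forces $\sum_{j\in J}s_j=1$, so $s_i=0$ for $i\notin J$. Thus $s_it_i=0$ for all $i$, contrary to assumption.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

Let $(E,F)$ be a generic pair. The difference $\theta=\phi(F)-\phi(E)$ is not an integer, because $Z$ is injective on $P$. We will show that $\Hom(E,F)=0$ if $\theta\le1/2$. Applying this to shifts of $(E,F)$ and of $(F,E)$, and using Serre duality, gives $\Ext^i(E,F)=0$ unless $1/2<\theta+i<3/2$. This proves the theorem.

The case $\theta<0$ is clear. Let $0<\theta\le1/2$, let $f:E\to F$ be a morphism, and let $C$ be its cone. Put $a=v(E[1])$ and $b=v(F)$. The angle between $a$ and $b$ is $\pi(1-\theta)$, so $\<a,b\>\le0$. As $C$ is an extension of $E[1]$ by $F$, its stable factors have phases in $[\phi(F),\phi(E)+1]$. So their classes $c_i$ satisfy the standing hypotheses of Lemma \ref{lem:ineq}.

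The family $\cE[1]\oplus\cF$ over the product of the two bases has a Mukai form of rank $(a^2+2)+(b^2+2)$. Since $[C]=[E[1]]+[F]$, Lemma \ref{lem:rank} gives $\sum(c_i^2+2)\ge a^2+b^2+4$. By Lemma \ref{lem:ineq}, every stable factor of $C$ therefore has phase $\phi(F)$ or $\phi(E)+1$.

Let $C^+$ be the Harder--Narasimhan factor of $C$ of phase $\phi(E)+1$. Then $Z(C^+)=Z(E[1])$. Work in the heart of objects with phases in $(\phi(E),\phi(E)+1]$. The kernel of $C^+\to E[1]$ is semistable of phase $\phi(E)+1$ and is a subobject of $F$, so it is zero. Comparing central charges shows that $C^+\to E[1]$ is an isomorphism. So the extension splits, and $f=0$. \qed

\section{Tensor products on Abelian surfaces}

Here we prove Theorems \ref{thm:ab} and \ref{thm:main}. Throughout the section $X$ is Abelian. In this case every positive definite plane in $\Lambda_\R$ is some $P_{\beta,\omega}$. The group $X\times\widehat X$ acts on objects by translating and twisting, and preserves stability.

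\subsection{Semihomogeneous sheaves}

We recall the following from \cite{Mu1,MYY,YY2}. Let $u$ be primitive and isotropic. The stable objects of class $u$ do not depend on $(\beta,\omega)$. They are shifts of simple semihomogeneous sheaves, and every stable sheaf with isotropic Mukai vector occurs in this way. Up to shift they are parametrized by an Abelian surface $X_u$, on which $X\times\widehat X$ acts transitively. There is an equivalence $\Phi_u$ from $D^b(X)$ to a twisted derived category of $X_u$, which takes them to shifts of skyscraper sheaves. It identifies the stability conditions $\sigma_{\beta,\omega}$ on the two sides, up to a rotation and rescaling of the central charge.

The next lemma is a form of the classification of totally semistable walls in \cite{MYY}. We include a proof, since Lemma \ref{lem:rank} makes it short.

\begin{lem}\label{lem:wall}
Let $v^2=2n>0$, and fix $\sigma=\sigma_{\beta,\omega}$. Let $E$ be a generic member of a complete family with Mukai vector $v$. If $E$ is strictly $\sigma$-semistable, then it has $n$ stable factors of class $u$, one of class $u'$, and no others, where $u$ and $u'$ are isotropic and $\<u,u'\>=1$.
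\end{lem}

\begin{proof}
Let $c_1,\dots,c_N$ be the classes of the stable factors. They lie in one half of the closed positive cone of the Lorentzian space $Z^{-1}(\R Z(v))$. So $\<c_i,c_j\>\ge0$, with equality only for proportional isotropic classes. Lemma \ref{lem:rank} gives $v^2+2\le\sum(c_i^2+2)$, that is,
\[\sum_{i<j}\<c_i,c_j\>\le N-1.\]
Join $i$ and $j$ when $\<c_i,c_j\>>0$. The resulting graph is complete multipartite with at least two parts, and has at most $N-1$ edges. So it is a star, and all its edges have weight $1$. Thus $N-1$ of the classes equal one isotropic class $u$, and the remaining class $u'$ has $\<u,u'\>=1$. (For $N=2$, use $c_1^2c_2^2\le\<c_1,c_2\>^2=1$.)

Let $G$ be the factor of class $u'$. For every stable $U$ of class $u$ and of the same phase, $\Ext^i(U,G)$ is one-dimensional for $i=1$ and zero otherwise. So $\Phi_u(G)$ is a shift of a line bundle, and $u'^2=0$. It follows that $N-1=n$.
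\end{proof}

\begin{lem}\label{lem:easy}
Let $E,F\in D^b(X)$, and let $g\in X\times\widehat X$ be general. In each of the following cases, $\Ext^i(E,gF)$ is nonzero for at most one $i$.
\begin{enumerate}
\item[(i)] For some $\sigma_{\beta,\omega}$, the objects $E$ and $F$ are semistable, and their phases differ by an integer.
\item[(ii)] Some primitive isotropic $u$ is orthogonal to $v(E)$ and $v(F)$, and each of $\Phi_u(E)$, $\Phi_u(F)$ is semistable along a ray $\sigma_{\beta,t\omega}$, $t\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) After a shift the phases are equal. No nonzero object is fixed by $X\times\widehat X$, so $E$ and $gF$ have no common stable factor. Hence $\Hom$ and $\Ext^2$ vanish, and only $\Ext^1$ remains.

(ii) The object $G=\Phi_u(E)$ has rank zero, and after a shift it lies in the heart along its ray. If its phase is $1$, then $\mathcal H^0(G)$ has finite length. The torsion free sheaf $\mathcal H^{-1}(G)$ then has rank zero, and so vanishes. If the phase is not $1$, it tends to $1/2$ as $t\to\infty$. A nonzero subobject $\mathcal H^{-1}(G)[1]$ would have phase tending to $1$, so again $G$ is a sheaf. It has no subsheaf of finite length, since these have phase $1$.

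So $\Phi_u(E)$ and $\Phi_u(F)$ are shifts of pure sheaves of dimension at most one. The element $g$ moves the support of $\Phi_u(F)$ by a general translation. The supports are then disjoint, or are curves without common component. In the latter case only the local $\mathcal Ext^1$ is nonzero, and it has finite length.
\end{proof}

Let $(V,W)$ be a generic pair, and let $W^\vee$ denote the derived dual. Torsion free sheaves on a smooth surface have no higher Tor with one another, so
\[H^i(V\otimes W)=\Ext^i(W^\vee,V).\]
By semicontinuity, these dimensions do not change when $V$ is replaced by $gV$ for general $g$. We make this replacement without comment whenever we use Lemma \ref{lem:easy}.

\begin{proof}[Proof of Theorem \ref{thm:ab}]
The sheaf $V$ is semistable for every $\sigma_{\beta,\omega}$. If $v^2=0$, this was recalled above. If $v^2>0$, the set where $V$ is semistable is closed, nonempty by (B3), and open by Lemma \ref{lem:wall}. By (B2), $W^\vee$ is also semistable everywhere.

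Let $\Pi$ be the span of $v$ and $w^\vee$. If $\Pi$ is a line, apply Lemma \ref{lem:easy}(i). If it is a hyperbolic plane, choose $P_{\beta,\omega}$ containing a positive vector of $\Pi^\perp$. Then $Z(v)$ and $Z(w^\vee)$ are real multiples of each other, and (i) applies again. If $\Pi$ is a degenerate plane, apply Lemma \ref{lem:easy}(ii) with $u$ in its radical. Since $v^2\ge0$, the only remaining case is that $\Pi$ is positive definite. Then Theorem \ref{thm:plane} applies.
\end{proof}

\subsection{Walls and presentations}\label{sec:pres}

Assume now that $\NS(X)=\Z H$, so that $\Lambda$ has signature $(2,1)$. The stability conditions $\sigma_{bH,tH}$ form the upper half plane $\HH$. We identify $\HH$ with the hyperbolic plane of negative lines in $\Lambda_\R$, by sending a point to $\ker Z$. The boundary $\R\cup\{\infty\}$ is the set of isotropic lines, parametrized by their slopes. All geodesics and regions below are taken in the closed disc $\overline\HH$, and include their boundary points. Statements about stability refer to their points in $\HH$.

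A hyperbolic plane $\Pi\subset\Lambda_\R$ determines a geodesic, along which $Z|_\Pi$ has real rank one. For $v^2>0$, let $\gamma_v$ be the geodesic of $v^\perp$. It is the locus where $v\in P$, and is a semicircle centred at $\mu(v)$. We call the geodesics of planes containing $v$ the \emph{$v$-lines}. They are the perpendiculars to $\gamma_v$, and are pairwise disjoint. They consist of the vertical line $b=\mu(v)$ and a nested family of semicircles on each side of it.

Each presentation of $v$ gives a $v$-line joining $\mu_1$ to $\mu_2$, which we call a \emph{wall}. Comparing ranks and degrees shows that $\mu_2<\mu(v)$ if $\ve=1$. Likewise $\mu(v)\le\mu_1$ if $\ve=-1$, with equality exactly when $\mu_2=\infty$. Along a wall we have $|Z(u_i)|\le|Z(v)|$, and the $u_i$ are isotropic, so the walls are locally finite in $\HH$. Hence the walls of each sign are nested, and there is an outermost one if there are any.

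For an outer wall $\wl$, let $D$ be the component of $\overline\HH\setminus\wl$ containing the interval $(\mu_1,\mu_2)$. We call $D$ the \emph{cap} of $\wl$. There are at most two caps. They are disjoint, and each contains an endpoint of $\gamma_v$. Let $S_v$ be the complement of the caps. It is closed, contains $\infty$, and contains every $v$-line which it meets. For $v^2=0$, put $S_v=\overline\HH$ and $\gamma_v=\{\mu(v)\}$.

The triangles in the next proposition are the semihomogeneous presentations of \cite{YY1,YY2}.

\begin{prop}\label{prop:pres}
A generic $V$ is semistable on $S_v$. Each outer presentation gives an exact triangle
\[E_2\to V'\to E_1[1],\]
where $V'=V$ if $\ve=1$ and $V'=V[1]$ if $\ve=-1$. Here $E_i$ is an iterated extension of $\ell_i$ simple semihomogeneous sheaves of class $u_i$. The three terms have the same phase along the wall.
\end{prop}

\begin{proof}
We may assume $v^2>0$. Any two distinct classes of simple semihomogeneous sheaves have negative pairing. So a decomposition $v=nu+u'$ as in Lemma \ref{lem:wall} is a presentation, and $V$ can be strictly semistable only on walls. The interior of $S_v$ meets no wall, and $V$ is semistable at some of its points by (B3). So $V$ is stable on the interior and semistable on $S_v$.

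Take a point of an outer wall. There $V'$ lies in the heart, and has class $\ell_2u_2-\ell_1u_1$. The classes $u_2$ and $-u_1$ have central charges on the ray of $Z(V')$, and one of them pairs to $1$ with $v(V')$. The last paragraph of the proof of Lemma \ref{lem:wall} shows that a stable object with this property has isotropic class. So $V'$ is strictly semistable. By the lemma, its stable factors are $\ell_2$ sheaves $U_2$ of class $u_2$ and $\ell_1$ objects $U_1[1]$, with $U_1$ a sheaf of class $u_1$.

We claim that $\Hom(U_1[1],V')=\Hom(V',U_2)=0$. In each case one of these is a negative Ext between sheaves. The other vanishes by Gieseker stability of $V$, since $\mu_2<\mu(v)$ if $\ve=1$, while $\mu(v)\le\mu_1$ and $v^2>0$ if $\ve=-1$. So a Jordan--H\"older filtration of $V'$ begins with some $U_2$ and ends with some $U_1[1]$. One of the two types occurs only once. Hence all the $U_2$ precede all the $U_1[1]$.
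\end{proof}

\begin{lem}\label{lem:cross}
Let $u_1,\dots,u_4$ be classes of simple semihomogeneous sheaves with $\<u_1,u_2\>=\<u_3,u_4\>=-1$. Then the geodesics joining $u_1$ to $u_2$ and $u_3$ to $u_4$ are equal or disjoint in $\HH$.
\end{lem}

\begin{proof}
We have $\Lambda=\Z u_1\oplus\Z u_2\oplus\Z e$, with $e$ orthogonal to $u_1,u_2$ and $e^2>0$. If the geodesics cross, then $u_3=xu_1+yu_2+me$ and $u_4=x'u_1+y'u_2+m'e$, with $x,y,x',y'\ge1$ and $mm'<0$. But then $\<u_3,u_4\>=-xy'-x'y+mm'e^2<-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

In case (a), Proposition \ref{prop:pres} shows that the double duals of $V$ and $W$ are iterated extensions of line bundles of slopes $\mu(v)$ and $\mu(w)$. Their tensor product has only $H^2$, of the stated dimension. It contains $V\otimes W$ with finite colength, because $V$ and $W$ are singular at different points. The formulas follow. From now on we exclude case (a).

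Write $S=S_v$ and $\gamma=\gamma_v$. Let $S'$ and $\gamma'$ be the mirror images of $S_w$ and $\gamma_w$ under $b\mapsto-b$. We reflect the walls and caps of $w$ in the same way. Then $V$ is semistable on $S$, and $W^\vee$ is semistable on $S'$. The situation is symmetric in $V$ and $W$. The endpoints of $\gamma'$ are the zeros of $x\mapsto\chi(e^{xH}\otimes w)$. So the inequalities in (b) say exactly that $\gamma'$ is contained in a cap of $v$.

\medskip
\emph{Step 1. If $\gamma'\subset S$ and $\gamma\subset S'$, then $V\otimes W$ is nonspecial.}

Let $\Pi$ be the span of $v$ and $w^\vee$.
\begin{itemize}
\item If $\Pi$ is a positive definite plane, it is the plane $P$ of the point $\gamma\cap\gamma'$. This point lies in $S\cap S'$, and Theorem \ref{thm:plane} applies.
\item If $\Pi$ is a hyperbolic plane, its geodesic meets $\gamma'$, hence meets $S$, and so lies in $S$. Likewise it lies in $S'$. Lemma \ref{lem:easy}(i) applies at any of its points.
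\item If $\Pi$ is a line, then $S\cap S'\cap\HH$ is nonempty, and (i) applies there.
\item If $\Pi$ is a degenerate plane, its radical $u$ is a boundary point of both $\gamma$ and $\gamma'$, so it lies in $S\cap S'$. If $v^2>0$, it follows that $S$ contains the end of $\gamma$ at $u$, which $\Phi_u$ takes to a vertical ray. If $v^2=0$, then $V$ is semistable everywhere. The same holds for $W^\vee$, and Lemma \ref{lem:easy}(ii) applies.
\end{itemize}

Genericity was needed only in the first case. So the argument also applies with $V$ replaced by one of the sheaves $E_i$, which are semistable everywhere. Thus if $\mu_i\in S'$, then $\Ext^*(W^\vee,E_i)$ is concentrated in one degree.

\medskip
\emph{Step 2. Let $\wl$ be an outer wall of $v$ with cap $D$, and assume $\wl\subset S'$. If $\gamma'\subset D$, the formulas in (b) hold. If $\gamma'$ meets $\wl$, then $V\otimes W$ is nonspecial.}

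By Step 1, each $\Ext^*(W^\vee,E_i)$ lies in one degree. Its Euler characteristic is $\ell_i\chi_i$.

If $\gamma'\subset D$, then both $\chi_i$ are positive, so both degrees are even. Since $\mu_1<-\mu(w)<\mu_2$, slope semistability shows that the degree is $2$ for $E_1$ and $0$ for $E_2$. The triangle of Proposition \ref{prop:pres} now gives the formulas.

If $\gamma'$ meets $\wl$, then $w^\vee$ is orthogonal to a nonzero combination of $u_1$ and $u_2$ with nonnegative coefficients. So $\chi_1\chi_2\le0$. Take a point of $\wl$ in $\HH$. There $W^\vee$ is semistable, and $E_2$, $V'$, $E_1[1]$ are semistable of one phase. If this phase differs from that of $W^\vee$ by an integer, apply Lemma \ref{lem:easy}(i). Otherwise, by Serre duality, $\Ext^*(W^\vee,E_2)$ and $\Ext^*(W^\vee,E_1[1])$ vanish outside the same two consecutive degrees. Each lies in a single degree, and their Euler characteristics $\ell_2\chi_2$ and $-\ell_1\chi_1$ do not have opposite signs. So they lie in the same degree, and so does $\Ext^*(W^\vee,V')$.

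\medskip
\emph{Step 3. If an outer wall $\wl$ of $v$ is not contained in $S'$, then its cap $D$ is strictly contained in a cap $D'$ of $w$.}

By Lemma \ref{lem:cross}, $\wl\cap\HH$ lies in a cap $D'$ of $w$, bounded by a wall $\wl'\ne\wl$. So one of the two sides of $\wl$ is contained in $D'$. Suppose this side is not $D$. Then $S\cap S'\subset\wl\cap\wl'$. As $\infty\in S\cap S'$, both walls are vertical. The inclusion $\wl\cap\HH\subset D'$ then reads $\mu(v)<-\mu(w)$. This is case (a), which we have excluded.

\medskip
We can now conclude. Suppose that $\gamma'$ lies in a cap $D$ of $v$. Then $D$ lies in no cap of $w$, because $\gamma'$ meets every outer wall of $w$. So the wall of $D$ lies in $S'$ by Step 3, and Step 2 proves (b).

Finally, suppose that neither $\gamma$ nor $\gamma'$ lies in a cap of the other vector. By Step 1 and symmetry, we may assume that $\gamma'$ meets a cap $D$ of $v$. Then it meets the wall $\wl$ of $D$. If $\wl\subset S'$, Step 2 shows that $V\otimes W$ is nonspecial. Otherwise $D\subsetneq D'$ by Step 3. Then $\gamma$ meets $D'$, and hence meets its wall $\wl'$. The caps of $v$ are disjoint, so $D'$ lies in none of them. By Step 3 with the roles exchanged, $\wl'\subset S$. Step 2 with the roles exchanged now proves (c). \qed

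\section{Tensor products on K3 surfaces}

It remains to prove Theorem \ref{thm:K3}. Let $(V,W)$ be a generic pair. The hypotheses imply that $v$ and $w^\vee$ span a positive definite plane $P$. Write $P=P_{\beta,\omega}$ with $\omega$ a positive multiple of $H$. The class $(0,0,1)$ has central charge $-1$, so its projection to $P$ has square $1/\omega^2$. Computing this projection in the basis $v,w^\vee$ gives
\[\frac1{\omega^2}=\frac{\big(\rk(w)v-\rk(v)w^\vee\big)^2}{v^2w^2-\<v,w^\vee\>^2}=\frac{c_1(V\otimes W)^2}{v^2w^2-\chi(V\otimes W)^2}<\frac12.\]
So $\sigma_{\beta,\omega}$ is a stability condition. By Theorem \ref{thm:plane} and (B2), it suffices to show that $V$ is $\sigma_{\beta,\omega}$-semistable and $W$ is $\sigma_{-\beta,\omega}$-semistable. By symmetry we treat only $V$.

The points $(b,t)$ with $v\in P_{bH,tH}$ and $t^2H^2>2$ form a connected arc of the semicircle $\gamma_v$. This arc contains $(\beta,\omega)$. It also contains the top of the semicircle, where $V$ is semistable by (B3). By (B1), it is enough to show that $V$ is nowhere strictly semistable on the arc.

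Suppose it is, with stable factors of classes $c_1,\dots,c_N$, where $N\ge2$. The projection of $c_i$ to $P_{bH,tH}$ is $t_iv$, with $t_i>0$ and $\sum t_i=1$. Thus $\<c_i,v\>=t_iv^2$ is a positive integer, and $c_i^2\le t_i\<c_i,v\>$. We have
\[c_i^2+2\le\<c_i,v\>\]
in each of three cases: if $c_i^2=-2$; if $c_i^2=0$, because $v$ is not of Hilbert type; and if $c_i^2\ge2$ and $t_i\le1/2$. At most one index is left. For it, $t_i<1$ gives $c_i^2+2\le\<c_i,v\>+1$. Summing, we find $\sum(c_i^2+2)\le v^2+1$, which contradicts Lemma \ref{lem:rank}. \qed

\end{document}
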